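# Comment on the BCS–Bose Crossover in Two Dimensions: Role of the Drude Weight in Limiting Pair Correlations and $T_{\rm c}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has long been argued that superconductivity in the crossover from BCS to Bose–Einstein condensation is governed by $n_{\rm s}/m$ and not by the Fermi temperature $T_{\rm F}$. We prove an exact version of this statement for every translation-invariant, finite-range model of lattice electrons in two dimensions. At any $T>0$, pair correlations decay with an exponent $\eta\ge T/(2\pi\rho_{\rm D})$, where $4\rho_{\rm D}$ is the Drude weight, the zero-frequency part of the conductivity. The constant is the one predicted by Kosterlitz–Thouless theory, which is not assumed. Algebraic pair order therefore implies infinite dc conductivity, and a divergent pair susceptibility requires $T\le4\pi\rho_{\rm D}$. In the attractive Hubbard model such a divergence requires $T/T_{\rm F}\le\min\{1,\,4t/U+O(t^2/U^2)\}$, uniformly in the filling.

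---

In 1994, Rodríguez-Núñez, Schafroth, Schneider, Pedersen and Rossel [1] objected to a relation between $T_{\rm c}$ and $T_{\rm F}$ that Pistolesi and Strinati [2] had based on the Nozières–Schmitt-Rink approach [3]. They held that $T_{\rm c}$ should be compared with $n_{\rm s}/m$, that the lattice and the anisotropy matter, and that the transition should be located from two-particle correlations. Their calculation used the self-consistent T-matrix approximation on a $22\times22$ lattice. Here we obtain exact inequalities of the kind they called for, valid at every coupling.

Two later lines of work are closest to ours. The first combines an upper bound on the superfluid stiffness $\rho_{\rm s}$ with the Nelson–Kosterlitz relation $T_{\rm c}=\pi\rho_{\rm s}/2$ [4]. Hazra, Verma and Randeria [5] bounded $\rho_{\rm s}$ by the total optical weight and found $T_{\rm c}\le T_{\rm F}/8$ for a parabolic band. For isolated narrow bands, the total weight was later replaced by its low-energy part [6]. In these works the step from stiffness to superconducting order is taken from Berezinskii–Kosterlitz–Thouless (BKT) theory. A proof of the BKT exponent $1/4$ has recently been announced for the classical XY model [7], but it does not cover electrons.

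The second line bounds the correlations themselves, using the complex rotations of McBryan and Spencer [8]. The method was extended to quantum spins by Ito, and to Hubbard models by Koma and Tasaki [9]; see also [10]. These results are rigorous, but their exponent is set by the bare hopping. It does not depend on the density, on the Hubbard interaction, or on whether the system conducts.

We join the two lines by proving

$$\eta\ \ge\ \frac{T}{2\pi\rho_{\rm D}},\tag{1}$$

where all optical weight at nonzero frequency has been removed from the denominator. The quantity $4\rho_{\rm D}$ is what an optical experiment reports as $n_{\rm s}/m$. The proof adds two steps to that of Ref. [9]. We dress the complex gauge transformation with a many-body correction, and we evaluate its cost in equilibrium instead of in operator norm. The first step is related to variational improvements of a phase twist [11], to the correctors of homogenization theory, and to the time averaging used in quasi-adiabatic continuation [12].

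The argument is divided into nine points. Point 1 states the result, points 2–6 prove it, and points 7–9 apply it. We set $\hbar$, $k_{\rm B}$, the electron charge and the lattice constant equal to one. The letter $c$ denotes constants that may change from line to line.

**1.** Each site of $\mathbb Z^2$ carries finitely many fermion modes (spins, orbitals, layers), with total number $n_x$. An operator is *local* if it involves finitely many sites, and *neutral* if it commutes with $N=\sum_xn_x$. We write $O_x$ for the translate of $O$ by $x$. The Hamiltonian is $H=\sum_xh_x$, where $h$ is local, neutral and Hermitian and includes the chemical potential.

Fix $T=1/\beta>0$. Let $\langle\cdot\rangle_L$ be the Gibbs state on the $L\times L$ torus. Let $\mathcal G$ be the set of translation-invariant equilibrium (KMS) states of the infinite system. We assume neither uniqueness nor clustering.

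Let $A$ be a local operator that removes $q\ge1$ electrons, so that $[N,A]=-qA$. A pair of any symmetry has $q=2$. Put

$$C_L(x,\tau)=\langle e^{\tau H}A_x^\dagger e^{-\tau H}A_0\rangle_L,\qquad0\le\tau\le\beta .$$

We define $\eta$ as the supremum of those $\eta'$ for which $|C_L(x,\tau)|\le c(1+|x|)^{-\eta'}$, with $c$ independent of $L$, $x$ and $\tau$. Here $|x|$ is the distance on the torus.

For $p\in\mathbb R^2$ let $X^p=\sum_u(p\cdot u)n_u$. Commutation with $X^p$ maps neutral local operators to neutral local operators, and on these it commutes with translations. The current and diamagnetic densities are

$$j^p=i[h,X^p],\qquad\kappa^p=[X^p,[h,X^p]].$$

Let $O(s)$ denote real-time evolution. For $\omega\in\mathcal G$ write $(O|O')=i\sum_x\omega([O,O'_x])$. Kubo's formula for the current at time $s$ after an electric impulse is

$$\phi^p(s)=\omega(\kappa^p)-\int_0^s\big(j^p(s')\big|j^p\big)\,ds'.\tag{2}$$

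The Drude weight is the symmetric matrix $D_\omega$ that measures the persistent part of this current:

$$p\cdot D_\omega p=\lim_{s_0\to\infty}\frac1{s_0}\int_0^{s_0}\phi^p(s)\,ds.\tag{3}$$

Equivalently, ${\rm Re}\,\sigma(\nu)$ contains the term $\pi D_\omega\delta(\nu)$. We show in point 4 that the limit exists. Finally, let

$$\mathcal D=\inf\big\{\sqrt{\det M}\ :\ M\text{ positive definite},\ D_\omega\le M\text{ for all }\omega\in\mathcal G\big\}.$$

If all states in $\mathcal G$ have the same Drude weight $D$, then $\mathcal D=\sqrt{\det D}$.

**Theorem.** *For every such $H$ and $A$ and every $T>0$,*

$$\eta\ \ge\ \frac{q^2T}{2\pi\mathcal D}.\tag{4}$$

*If $\mathcal D=0$, the correlations decay faster than any power.*

For $q=2$ this is (1), with $\rho_{\rm D}=\mathcal D/4$.

**2.** We use three standard results.

(a) A state $\omega$ is a KMS state if and only if, for every local $O$, the left side below is real and

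$$\omega(O^\dagger[H,O])\ \ge\ T\,\omega(O^\dagger O)\ln\frac{\omega(O^\dagger O)}{\omega(OO^\dagger)}.\tag{5}$$

This is Theorem 5.3.15 of Ref. [13], since the local operators form a core for the generator of the dynamics. Finite-volume Gibbs states also obey (5). KMS states are stationary, and $\mathcal G$ is nonempty and weak-* compact.

(b) Let $O$ be neutral and local, and let $O^{(m)}(s)$ be its evolution under $\sum_{|x|\le m}h_x$. The Lieb–Robinson bound gives $\|O^{(m)}(s)-O(s)\|\le ce^{-m}$, uniformly for $s$ in any bounded interval [14].

(c) For any matrix $K$ and any Schatten norm, $\|e^K\|\le\|e^{{\rm Re}K}\|$, where ${\rm Re}K=(K+K^\dagger)/2$. This is Theorem IX.3.1 of Ref. [15].

**3.** We first construct the dressed gauge transformation. Let $b^p$ be a neutral, local, Hermitian operator that depends linearly on $p$. With $B^p=\sum_ub^p_u$, define

$$d^p=\kappa^p+2[B^p,[h,X^p]]+[B^p,[h,B^p]].\tag{6}$$

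This operator is neutral, local, Hermitian and quadratic in $p$.

Let $\theta$ be a smooth real function, either on a large torus or with compact support in the plane. Put

$$\Theta=\sum_u\theta(u)n_u,\qquad G=\sum_ub_u^{\nabla\theta(u)},\qquad S=e^Ge^\Theta,$$

$$\tilde d_x=[\Theta,[h_x,\Theta]]+2[G,[h_x,\Theta]]+[G,[h_x,G]].$$

Take a disc of fixed radius about $x$ that contains all sites and all indices $u$ occurring in up to three nested commutators of the $b_u$ with $h_x$. Let $g_x$ and $g'_x$ be the suprema of $|\nabla\theta|$ and $\|\nabla^2\theta\|$ on this disc. We claim that there are $c$ and $\delta_0>0$, depending only on $h$ and $b$, such that

$$\|\tilde d_x-d_x^{\nabla\theta(x)}\|\le c\,g_xg'_x\tag{7}$$

and, whenever $\sup|\nabla\theta|\le\delta_0$,

$$\big\|Sh_xS^{-1}-h_x-[\Theta+G,h_x]+\tfrac12\tilde d_x\big\|\le c\,g_x^3.\tag{8}$$

To prove (7), note that $h_x$ is neutral, so $\theta(u)$ may be replaced by $\theta(u)-\theta(x)$ in $\tilde d_x$. Then $\tilde d_x$ is a fixed quadratic expression in finitely many quantities $\theta(u)-\theta(x)$ and $\nabla\theta(u)$, each of size $O(g_x)$. Replacing them by $\nabla\theta(x)\cdot(u-x)$ and $\nabla\theta(x)$ changes each by $O(g'_x)$ and produces $d_x^{\nabla\theta(x)}$.

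To prove (8), expand

$$Sh_xS^{-1}=\sum_{l,m\ge0}\frac{{\rm ad}_G^m\,{\rm ad}_\Theta^l\,h_x}{m!\,l!}.$$

The terms with $l+m\le2$ are those subtracted in (8). The operator ${\rm ad}_\Theta^lh_x$ is supported on the support of $h_x$ and has norm at most $(cg_x)^l\|h\|$.

Each commutator with a $b_u$ enlarges the support of a term by a bounded number of sites. At the $i$-th step, therefore, at most $ci$ values of $u$ contribute to each term. The first three steps carry coefficients at most $g_x$, and the later ones at most $\delta_0$. Hence, for $l+m\ge3$,

$$\|{\rm ad}_G^m\,{\rm ad}_\Theta^l\,h_x\|\le m!\,c^{\,l+m}g_x^3\,\delta_0^{\,l+m-3}.$$

Choosing $c\delta_0\le1/2$ and summing gives (8).

**4.** We next show that the dressing can remove all optical weight at nonzero frequency.

*The limit (3) exists, and $0\le p\cdot D_\omega p\le\omega(\kappa^p)$. If $D_\omega\le M$ on $\mathcal G$, then for every $\varepsilon>0$ there is a local $b^p$ such that*

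$$\omega(d^p)\le p\cdot Mp+\varepsilon|p|^2\qquad\text{for all }\omega\in\mathcal G,\ p\in\mathbb R^2.\tag{9}$$

The positivity of the conductivity that appears in the proof is known in a related setting [16]. We derive the form we need.

We begin by showing that $\omega(d^p)\ge0$ for every local $b^p$. For a local Hermitian $Y$, inequality (5) gives $\omega([Y,[H,Y]])=2\omega(Y[H,Y])\ge0$. For $Y=\Theta+G$ the Jacobi identity gives

$$[Y,[H,Y]]=\sum_x\tilde d_x+[H,[\Theta,G]].$$

The last term has zero expectation by stationarity. Take $\theta(u)=f(u/\ell)$, with $f$ smooth and compactly supported, and let $\ell\to\infty$. By (7) we obtain $\int\omega(d^{\nabla f(u)})\,d^2u\ge0$. Now take $f(u)=\lambda^{-1}f_0(u)\sin(\lambda p\cdot u)$ and let $\lambda\to\infty$. The integral tends to $\frac12\omega(d^p)\int f_0^2$, so $\omega(d^p)\ge0$.

From here on we drop the index $p$ where convenient. By translation invariance, (6) gives

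$$\omega(d)=\omega(\kappa)+2(j|b)+(\dot b|b),\qquad\dot b=i[H,b].\tag{10}$$

Let $a$ be a real, compactly supported measure of total mass one, and consider

$$b=\int a(ds)\int_0^sj(s')\,ds',\qquad\dot b=\int j(s)\,a(ds)-j.\tag{11}$$

This $b$ is not local. Let $b^{(m)}$ be the local operator obtained by using $j^{(m)}(s')$ in place of $j(s')$. By 2(b), $b^{(m+1)}-b^{(m)}$ has norm $O(e^{-m})$ and involves $O(m^2)$ sites. Its commutator with $H$ has norm $O(m^2e^{-m})$. For neutral local operators we have

$$|(O|O')|\le2\,|{\rm supp}\,O|\,|{\rm supp}\,O'|\,\|O\|\,\|O'\|.$$

By telescoping, all brackets formed from $j(s)$, $b$ and $\dot b$ converge absolutely. Moreover, the right side of (10) for $b^{(m)}$ converges to its value for $b$, uniformly in $\omega\in\mathcal G$ and $|p|=1$.

We now compute that value. The bracket is antisymmetric and invariant under a common time shift. By (2), $\phi$ is therefore even, and $(j(s)|j(s'))=-\phi'(s-s')$. Integration gives

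$$\psi(s):=(j(s)|b)=\int\phi(s-s')\,a(ds')-\phi(s).$$

The right side of (10) is then

$$\phi(0)+\psi(0)+\int\psi(s)\,a(ds)=\iint\phi(s-s')\,a(ds)\,a(ds').\tag{12}$$

As a uniform limit of the functions $\omega(d^p)$, the expression (12) is nonnegative and is continuous in $(\omega,p)$.

By scaling and continuity, the double integral is nonnegative for real $a$ of any total mass. Thus the real, even, continuous function $\phi^p$ is positive definite. Bochner's theorem gives $\phi^p(s)=\int\cos(\nu s)\,\sigma^p(d\nu)$, where $\sigma^p$ is a positive measure of mass $\omega(\kappa^p)$. The limit (3) exists and equals $\sigma^p(\{0\})$, which proves the first assertion.

For the second, let $a$ be uniform on $[0,2^k]$. Then (12) becomes

$$\Phi_k(\omega,p)=\int\Big(\frac{\sin(2^{k-1}\nu)}{2^{k-1}\nu}\Big)^2\sigma^p(d\nu).$$

Since $|\sin2y|\le2|\sin y|$, the sequence $\Phi_k$ decreases to $p\cdot D_\omega p$. The sets

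$$\{(\omega,p):\ \omega\in\mathcal G,\ |p|=1,\ \Phi_k(\omega,p)\ge p\cdot Mp+\varepsilon/2\}$$

are compact and nested, and their intersection is empty. One of them is therefore empty. For that $k$, the operator $b^{(m)}$ with $m$ large satisfies (9).

**5.** Fix a local $b^p$ satisfying (9), and put $M'=M+2\varepsilon\mathbb 1$. We need (9) to survive a weak inhomogeneous perturbation. For a vector field $p(u)$ on the torus, let $W=\sum_ud_u^{p(u)}$, and let $\langle\cdot\rangle'$ be the Gibbs state of $H-W/2$. Write $Q_\ell=\{1,\dots,\ell\}^2$.

*There are $\ell$ and $\delta>0$ such that, if $L\ge1/\delta$ and $\sup_u|p(u)|\le\delta$, then*

$$\frac1{\ell^2}\sum_{y\in Q_\ell}\langle d^p_{u+y}\rangle'\le p\cdot M'p\qquad\text{for all }u\text{ and }p.\tag{13}$$

Suppose not. Then for each $\ell$ there is a counterexample with $\delta=1/\ell$, a site $u_\ell$ and a unit vector $p_\ell$. Put

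$$\omega_\ell(O)=\ell^{-2}\sum_{y\in Q_\ell}\langle O_{u_\ell+y}\rangle',$$

which is defined for any local $O$ once $\ell$ is large. Along a subsequence, $p_\ell\to p$ and $\omega_\ell$ converges to a translation-invariant state $\omega$.

Each $\langle\cdot\rangle'$ satisfies (5) with $H-W/2$ in place of $H$. For fixed $O$ we have $\|[W,O_u]\|\le c\delta^2\to0$, uniformly in $u$. The function $(y,z)\mapsto y\ln(y/z)$ is jointly convex and lower semicontinuous, so (5) passes to the average and to the limit. Thus $\omega\in\mathcal G$. But $\omega(d^p)\ge p\cdot Mp+2\varepsilon$, which contradicts (9).

**6.** We can now prove the Theorem. Constants in this point are independent of $L$, $x$ and $\tau$. Hölder's inequality gives $|C_L|\le\|A\|^2$, so we need only consider large $|x|$, and hence large $L$.

Let $\zeta$ be smooth and nondecreasing, with $\zeta(r)=0$ for $r\le1$ and $\zeta(r)=1$ for $r\ge2$. Put $|u|_*=(u\cdot M'^{-1}u)^{1/2}$ and, for $R\ge r_0\ge1$,

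$$F(u)=\int_{|u|_*}^\infty\big[\zeta(r/r_0)-\zeta(r/R)\big]\frac{dr}r .$$

This function equals $\ln(R/r_0)$ for $|u|_*\le r_0$ and vanishes for $|u|_*\ge2R$. With $c$ independent of $r_0$ and $R$, it satisfies

$$|\nabla F|\le\frac c{r_0+|u|},\qquad\|\nabla^2F\|\le\frac c{(r_0+|u|)^2}.\tag{14}$$

The substitution $u=M'^{1/2}v$ gives

$$\int\nabla F\cdot M'\nabla F\,d^2u\le2\pi\sqrt{\det M'}\,\ln(R/r_0).\tag{15}$$

Take $R$ to be a fixed multiple of $|x|$, small enough that $F$ is supported in $|u|\le|x|/3$. On the torus define

$$\theta(u)=\gamma\,[F(u)-F(u-x)],\qquad\gamma=\frac{qT}{2\pi\sqrt{\det M'}}.$$

The two terms have disjoint supports. Fix $r_0$ so large that $\sup|\nabla\theta|\le\min(\delta,\delta_0)$, that $\theta$ is constant on the supports of $A_0$ and $A_x$, and that no nonzero term of $G$ touches these supports. Then

$$SA_0S^{-1}=(R/r_0)^{-q\gamma}A_0,\qquad SA_x^\dagger S^{-1}=(R/r_0)^{-q\gamma}A_x^\dagger.\tag{16}$$

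Since $\sum_{u\in\mathbb Z^2}(1+|u|)^{-3}<\infty$, the bounds (14) imply $\sum_u(g_u^3+g_ug'_u)\le c$. The first-order term $[\Theta+G,H]$ is anti-Hermitian. With $H_S=SHS^{-1}$, Eqs. (7) and (8) therefore give

$$\|{\rm Re}H_S-(H-W/2)\|\le c,\qquad W=\sum_ud_u^{\nabla\theta(u)}.\tag{17}$$

Let $Z={\rm Tr}\,e^{-\beta H}$. Conjugating each factor under the trace by $S$ and using (16), we find

$$Z\,C_L(x,\tau)=(R/r_0)^{-2q\gamma}\,{\rm Tr}\big(e^{-(\beta-\tau)H_S}A_x^\dagger e^{-\tau H_S}A_0\big).$$

Apply Hölder's inequality with exponents $\beta/(\beta-\tau)$ and $\beta/\tau$, and then 2(c). The modulus of the trace is at most $\|A\|^2\,{\rm Tr}\,e^{-\beta{\rm Re}H_S}$, which by (17) is at most $c\,{\rm Tr}\,e^{-\beta(H-W/2)}$. The function $\lambda\mapsto\ln{\rm Tr}\,e^{-\beta(H-\lambda W/2)}$ is convex, so its increment from $0$ to $1$ is at most its derivative at $1$. Hence

$$|C_L(x,\tau)|\le c\,(R/r_0)^{-2q\gamma}\,e^{\beta\langle W\rangle'/2}.\tag{18}$$

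Now write $W=\sum_u\ell^{-2}\sum_{y\in Q_\ell}d_{u+y}^{\nabla\theta(u+y)}$. Since $\ell$ is fixed, (14) shows that replacing $\nabla\theta(u+y)$ by $\nabla\theta(u)$ changes $W$ by at most $c\sum_u(1+|u|)^{-3}$ in norm. The same bound controls the replacement of the sum below by an integral. From (13) and (15),

$$\langle W\rangle'\le\sum_u\nabla\theta(u)\cdot M'\nabla\theta(u)+c\le4\pi\gamma^2\sqrt{\det M'}\,\ln(R/r_0)+c .$$

By the choice of $\gamma$, this says $\beta\langle W\rangle'/2\le q\gamma\ln(R/r_0)+c$. Then (18) gives $|C_L(x,\tau)|\le c|x|^{-q\gamma}$, that is,

$$\eta\ge\frac{q^2T}{2\pi\sqrt{\det M'}}.$$

Letting $\varepsilon\to0$ and optimizing over $M$ proves (4). ∎

**7.** For pairs, the Theorem has three immediate consequences.

First, if the pair correlations do not decay faster than every power, then $\rho_{\rm D}>0$. In fact, for each direction some equilibrium state has a nonzero Drude weight along it, since otherwise $\det M$ could be made arbitrarily small. Algebraic pair order thus implies infinite dc conductivity, although there is no condensate.

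Second, consider the pair susceptibility $\chi_L=\sum_x\int_0^\beta C_L(x,\tau)\,d\tau$. It is finite on every finite lattice, so the exact form of the Thouless criterion used in Ref. [1] is that $\chi_L$ be unbounded as $L\to\infty$. This is impossible if $\eta>2$. Hence

$$\sup_L\chi_L=\infty\quad\Longrightarrow\quad T\le4\pi\rho_{\rm D}(T).\tag{19}$$

In particular, the Drude weight cannot tend to zero as a transition at $T_{\rm c}>0$ is approached from a phase with divergent susceptibility.

Third,

$$\eta\le\tfrac14\quad\Longrightarrow\quad T\le\tfrac\pi2\,\rho_{\rm D}(T),\tag{20}$$

with exactly the Nelson–Kosterlitz constant.

In (19) and (20) the weight is evaluated at the temperature in question. There is thus no conflict with Ref. [17], which gives models where $T_{\rm c}/\rho_{\rm s}(0)$ is arbitrarily large.

**8.** We turn to the model of Ref. [1],

$$H=-t\sum_{\langle xy\rangle,\alpha}(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.})-U\sum_xn_{x\uparrow}n_{x\downarrow}-\mu N,\qquad t,U>0.$$

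Let $n\le2$ be the density, or the largest density in $\mathcal G$ if phases coexist. Let $T_{\rm F}=2\pi tn$, the Fermi temperature of the parabolic approximation to the band.

*There is a numerical constant $c_0$ such that, for all $t$, $U$ and $\mu$, if the pair exponent at temperature $T$ satisfies $\eta\le2$, then*

$$\frac T{T_{\rm F}}\le\frac\eta2\,\min\Big\{1,\ \frac{4t}U\Big(1+c_0\frac tU\Big)\Big\}.\tag{21}$$

The prefactor is at most $1$ wherever the susceptibility diverges, and at most $1/8$ wherever $\eta\le1/4$. In Ref. [5] the decrease as $t^2/U$ was obtained from an approximate momentum distribution. The following proof uses no approximation.

Let $v$ be the hopping term on the bond from $0$ to its neighbor $y$ in direction $i$, and put $K_i=-\omega(v)$. Then $\omega(\kappa^p)=K_1p_1^2+K_2p_2^2$. By point 4 and (4),

$$T\le\frac{\pi\eta}2\,\sup_{\omega\in\mathcal G}\max_iK_i.\tag{22}$$

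Since $-v\le t(n_0+n_y)$, we have $K_i\le2tn$. This gives the first bound in (21), and in particular $T\le T_{\rm F}$.

For the second bound we first show that few electrons are unpaired. Let $w_0,w_1,w_2$ be the probabilities that a site holds $0$, $1$ or $2$ electrons. Let $P_x$ project onto single occupancy at $x$. A hop changes the parity of $n_0$, so $v=P_0v+vP_0$. Also $v^2\le2t^2(n_0+n_y)$. The Schwarz inequality then gives

$$K_i\le4t\sqrt{nw_1}.\tag{23}$$

Apply (5) to the four operators $O=c_{0\alpha}(1-n_{0,-\alpha})$ and $O=c^\dagger_{0\alpha}n_{0,-\alpha}$, and add the results. On the left, the on-site terms of $H$ contribute $\mu w_1+(-U-\mu)w_1=-Uw_1$.

For the hopping, let $V$ be the sum of the four bonds at the origin. For each of our operators $O^\dagger VO=0$, and $\sum O^\dagger O=2P_0$. The hopping therefore contributes $-2\,{\rm Re}\,\omega(P_0V)=-\omega(V)=2(K_1+K_2)$. Using convexity on the right of (5), we obtain

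$$2(K_1+K_2)-Uw_1\ge Tw_1\ln\frac{w_1^2}{4w_0w_2}.$$

Now use $4w_0w_2\le2n$, the inequality $\ln z\le\sqrt z$ with $z=\sqrt{2n}/w_1$, and (23). Since $T\le2\pi tn$ and $n\le2$, the result is

$$U\sqrt{w_1}\le16t\sqrt n+2T(2n)^{1/4}\le42\,t\sqrt n.\tag{24}$$

Next, as in the strong-coupling expansion [18], write $v=v^0+v^++v^-$, where $v^\pm$ changes the number of doubly occupied sites by $\pm1$. The part $v^0$ acts only when the bond holds one or three electrons. Hence $\pm v^0\le t(P_0+P_y)$, and $|\omega(v^0)|\le2tw_1$.

Let $V'$ be the sum of the seven hopping terms that touch $0$ or $y$, and let $\Lambda$ be the set of eight sites involved. Stationarity of $\omega(v^+-v^-)$ gives the exact identity

$$-U\,\omega(v^++v^-)=\omega(J),\qquad J=[v^+-v^-,V'].\tag{25}$$

The operator $J$ is Hermitian, and $\|J\|$ is a numerical multiple of $t^2$.

Let $\Pi$ project onto the states with no singly occupied site in $\Lambda$. Then $v^+\Pi=0$ and $\Pi v^-=0$. Moreover, a pair broken on one bond can be restored in a single hop only on that same bond. Thus $\Pi J\Pi=2\Pi v^+v^-\Pi$.

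On the bond, $v^+v^-$ is $4t^2$ times the projector onto $(|{\uparrow\downarrow},0\rangle+|0,{\uparrow\downarrow}\rangle)/\sqrt2$. It is therefore at most $4t^2(n_{0\uparrow}n_{0\downarrow}+n_{y\uparrow}n_{y\downarrow})$, and

$$\omega(\Pi J\Pi)\le16t^2w_2\le8t^2n.$$

Let $\Pi'$ project onto the states in which $\Lambda$ is not empty. Since $J=J\Pi'=\Pi'J$,

$$J-\Pi J\Pi=(1-\Pi)J\Pi'+\Pi'\Pi J(1-\Pi).$$

We have $\omega(1-\Pi)\le8w_1$ and $\omega(\Pi')\le8n$. By the Schwarz inequality, the expectation of this difference is at most $16\|J\|\sqrt{nw_1}$. Combining these estimates with (24) and (25),

$$K_i\le2tw_1+\frac{8t^2n+16\|J\|\sqrt{nw_1}}U\le\frac{8t^2n}U\Big(1+c_0\frac tU\Big).$$

Inserting this in (22) proves (21). ∎

The leading term $8t^2n/U$ is the Drude weight of a dilute gas of $n/2$ pairs per site, each with charge $2$ and hopping $2t^2/U$. We have not tried to make $c_0$ small.

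**9.** Points 5 and 6 use only (9), so any explicit choice of $b^p$ gives a bound on $\eta$. Narrow bands, whose importance was stressed in Ref. [1], show what this gains over the optical sum rule.

Let $H=H_0+\lambda H_1-\mu N$. Here $H_0$ is a translation-invariant, finite-range one-body Hamiltonian all of whose bands are flat. The term $H_1=\sum_x(h_1)_x$ is any Hamiltonian of the class in point 1, and may contain both interactions and dispersion.

The band projectors $\mathcal P_l$ are polynomials in the one-particle matrix of $H_0$, so they have finite range. With $\hat x^p$ the one-particle coordinate along $p$, the operator

$$\sum_l\mathcal P_l\,\hat x^p\,\mathcal P_l-\hat x^p=\sum_l\mathcal P_l\,[\hat x^p,\mathcal P_l]$$

is Hermitian, translation invariant and of finite range. Let $B^p$ be its second quantization. Then $Y=X^p+B^p$ commutes with $H_0$ and with $N$.

By the Jacobi identity, $[Y,[h,Y]]-d^p=[h,[X^p,B^p]]$. The expectation of the right side is $\omega([H,[X^p,b^p]])=0$. The contribution of $H_0-\mu N$ to $[Y,[h,Y]]$ is a local one-body operator whose translates sum to zero, so its expectation also vanishes. Therefore

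$$\omega(d^p)=\lambda\,\omega([Y,[h_1,Y]])\le c_1|\lambda|\,|p|^2,$$

and points 5 and 6 give, for pairs,

$$\eta\ge\frac{2T}{\pi c_1|\lambda|}.\tag{26}$$

The constant $c_1$ depends only on $h_1$ and the $\mathcal P_l$. It is independent of the band energies, which enter both the exponent of Ref. [9] and the total optical weight of Ref. [5]. The pair susceptibility is thus bounded for $T>\pi c_1|\lambda|$, however large the hopping is. Band projection also underlies Ref. [6], but (26) holds for the full Hamiltonian, with no expansion in the inverse gap and no appeal to BKT theory.

In conclusion, the zero-frequency weight of the conductivity limits pair correlations in every two-dimensional model of the class considered, at every coupling and with any anisotropy. In the attractive Hubbard model, $T_{\rm c}/T_{\rm F}$ must vanish at least as fast as $t/U$ at every filling. These results make exact the claims of Ref. [1] about the roles of $n_{\rm s}/m$ and of the lattice.

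All our results are upper bounds on order. We have not shown that a superconducting phase exists, or that its critical exponent is $1/4$. The prefactor of the power law comes from compactness and is not explicit. Finally, $\rho_{\rm D}$ can exceed the Meissner stiffness $\rho_{\rm s}$, as it does for free electrons [19]. The two are expected to agree when the normal current relaxes. In that case BKT theory predicts equality in (1) throughout the superconducting phase, which would make the constant optimal.

---

[1] J. J. Rodríguez-Núñez, S. Schafroth, T. Schneider, M. H. Pedersen and C. Rossel, *Comment on "Evolution from BCS Superconductivity to Bose-Einstein Condensation: Role of the Parameter $k_{\rm F}\xi$ in Interpreting the Experimental Plot by Uemura et al."*, arXiv preprint (May 1994).

[2] F. Pistolesi and G. C. Strinati, Phys. Rev. B **49**, 6356 (1994).

[3] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

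[4] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[5] T. Hazra, N. Verma and M. Randeria, Phys. Rev. X **9**, 031049 (2019); arXiv:1811.12428.

[6] N. Verma, T. Hazra and M. Randeria, Proc. Natl. Acad. Sci. USA **118**, e2106744118 (2021); D. Mao and D. Chowdhury, *ibid.* **120**, e2217816120 (2023).

[7] OpenAI, *The critical correlation exponent of the planar XY model*, preprint (2026), github.com/openai/math.

[8] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[9] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992), arXiv:cond-mat/9709068; K. R. Ito, J. Stat. Phys. **29**, 747 (1982).

[10] J. Fröhlich and D. Ueltschi, J. Math. Phys. **56**, 053302 (2015); C. Benassi, J. Fröhlich and D. Ueltschi, Ann. Henri Poincaré **18**, 2831 (2017).

[11] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); A. Paramekanti, N. Trivedi and M. Randeria, Phys. Rev. B **57**, 11639 (1998).

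[12] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[13] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997).

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

[15] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[16] J.-B. Bru and W. de Siqueira Pedra, *From the 2nd Law of Thermodynamics to AC-Conductivity Measures of Interacting Fermions in Disordered Media*, arXiv:1703.02276.

[17] J. S. Hofmann, D. Chowdhury, S. A. Kivelson and E. Berg, *Heuristic bounds on superconductivity and how to exceed them*, arXiv:2105.09322.

[18] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967).

[19] D. J. Scalapino, S. R. White and S. Zhang, Phys. Rev. B **47**, 7995 (1993).
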